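\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{nrem}{\textbf{Notational Remark}}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title{\bf A short proof of the phase transition of the largest
eigenvalue for spiked complex sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baik, Ben Arous and P\'ech\'e on
the largest eigenvalue of a complex Gaussian sample covariance matrix with
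finitely many exceptional population eigenvalues. The subcritical, critical
and supercritical cases, as well as the interpolating distributions, follow
from a single dominated convergence argument on a fixed pair of contours.
The dominating function comes from an elementary bound for $|(1-z)e^z|$ on
the two diagonals of the complex plane. The finite GUE limit is identified
by the central limit theorem. The argument also applies to general
population covariance matrices.
\end{abstract}

\section{Introduction}

Let $\vec y_1,\dots,\vec y_M$ be independent complex Gaussian vectors in
$\mathbb{C}^N$ with a common mean and a common covariance matrix $\Sigma$,
whose eigenvalues are $\ell_1,\dots,\ell_N>0$. Subtract from each vector
either the true mean or the sample mean, and arrange the results as the
columns of a matrix $Y$. We study the largest eigenvalue $\lambda_1$ of the
\emph{sample covariance matrix} $S=\frac1M YY^*$ when $M$ and $N$ are both
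large, and we write $M/N=\gamma^2$.

The two ways of centering will be treated together. Diagonalize $\Sigma$
and, in the second case, multiply $Y$ on the right by an orthogonal matrix
whose last column is constant. This shows that
\begin{equation}\label{eq:model}
  M\lambda_1 \text{ has the law of } \|X\|^2,
\end{equation}
where $\|\cdot\|$ is the operator norm and $X$ is an $N\times M'$ matrix of
independent centered complex Gaussian entries, those of row $j$ having
variance $\ell_j$. Here $M'=M$ for the true mean and $M'=M-1$ for the
sample mean.

\subsection{Some known results and their proofs}

\begin{itemize}
\item \textbf{Null case} \cite{Johansson}: For $\Sigma=I$, the eigenvalue
$\lambda_1$ fluctuates around $(1+\gamma^{-1})^2$ on the scale $M^{-2/3}$,
with the GUE Tracy--Widom law \cite{TW} as its limit.

\item \textbf{Phase transition} \cite{BBP}: In the spiked model of
\cite{Johnstone}, all but finitely many $\ell_j$ equal $1$. Baik, Ben Arous
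and P\'ech\'e found that the limit law changes when the largest $\ell_j$
reaches $1+\gamma^{-1}$. Their proof is a steepest-descent analysis of a
Fredholm determinant. It constructs four contours, proves a monotonicity
lemma for each, estimates the central and remote parts of the integrals
separately, and identifies the supercritical limit by a computation with
Hermite polynomials.

\item \textbf{Other determinantal proofs} \cite{DF,BP,EK,Onatski}:
Desrosiers and Forrester obtain the critical kernel from multiple Laguerre
functions. Borodin and P\'ech\'e obtain it, with a second set of parameters,
from a matrix whose variances depend on both the row and the column.
El Karoui and Onatski prove the Tracy--Widom limit for a large class of
$\Sigma$, using contours adapted to the spectrum of $\Sigma$.

\item \textbf{Proofs without determinants} \cite{Paul,BaiYao,BV1,BV2}: Paul,
and Bai and Yao, treat the supercritical case by a Schur complement, using
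limit theorems for the unspiked matrix as input. Bloemendal and Vir\'ag
treat the subcritical and critical cases by convergence to a random
Schr\"odinger operator. Matching their limit with the determinants of
\cite{BBP} takes a further argument.

\item \textbf{Diagonal contours} \cite{BCD}: For the log-gamma polymer,
Barraquand, Corwin and Dimitrov showed that the lines of slope $\pm1$
through the critical point are descent contours for every aspect ratio.
They deduced the Tracy--Widom and critical limits for that model.
\end{itemize}

The closest earlier works are \cite{BP} and \cite{BCD}. From the first we
take the exact formula, which we rederive. From the second we take the lines
of slope $\pm1$; our Lemma \ref{lem:E} is an elementary zero-temperature
counterpart of the estimates there. The simplification comes from three
observations.

First, the integrand, expanded around a real base point, is a product of
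rescaled copies of $(1-z)e^z$ and of its reciprocal, one for each column
and each non-exceptional row of $X$. On the relevant diagonal rays
\emph{each factor separately} has modulus at most $1$. The base point
therefore need not be a critical point, and the contours need not be adapted
to $\gamma$ or $\Sigma$. Second, since the base point is free, moving it
slightly past the spike puts the supercritical case on the same contours.
Third, the supercritical limit is then visibly the same as for a model with
a fixed number of variables, where the classical central limit theorem
gives the answer.

We use no lemma of \cite{BBP} and no large-dimensional limit theorem for
random matrices, not even the null case.

\subsection{Definitions of the limiting distributions}

\subsubsection{Airy-type distributions}

For $\rho>0$ define two contours, both running upward
(Figure \ref{fig:contours}).
\begin{itemize}
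\item $\Gamma_+$ comes in along the ray $\arg z=-\pi/4$, follows the circle
$|z|=\rho$ through $-\rho$, and leaves along the ray $\arg z=\pi/4$.
\item $\Gamma_-$ comes in along the ray $\arg\zeta=-3\pi/4$, follows the
circle $|\zeta|=2\rho$ through $-2\rho$, and leaves along the ray
$\arg\zeta=3\pi/4$.
\end{itemize}
They are separated by a vertical strip:
\begin{equation}\label{eq:strip}
  \re z\ge-\rho \quad\text{on }\Gamma_+,\qquad
  \re \zeta\le-\sqrt2\,\rho \quad\text{on }\Gamma_- .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[gray] (-4,0)--(4,0);
\draw[gray,dotted] (-2.2,-2.2)--(2.2,2.2);
\draw[gray,dotted] (-2.2,2.2)--(2.2,-2.2);
\draw[thick,->] (2.2,-2.2)--(-45:0.8) arc (-45:-315:0.8)--(2.2,2.2)
  node[right]{$\Gamma_+$};
\draw[thick,->] (-2.2,-2.2)--(225:1.6) arc (225:135:1.6)--(-2.2,2.2)
  node[left]{$\Gamma_-$};
\foreach \a in {-0.4,0.3,2.7,3.1,3.5} \fill (\a,0) circle (1.6pt);
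\fill (-3.3,0) circle (1.6pt);
\node[below] at (3.1,0) {$a_j$};
\node[below] at (-3.3,0) {$b_m$};
\end{tikzpicture}
\caption{The contours, and the parameters of Proposition \ref{prop:exact}.}
\label{fig:contours}
\end{figure}

The Airy function and the Airy kernel are
\begin{equation}\label{eq:Airy}
\begin{gathered}
  \Ai(u)=\frac1{2\pi i}\int_{\Gamma_+}e^{z^3/3-uz}\,dz
        =\frac1{2\pi i}\int_{\Gamma_-}e^{-\zeta^3/3+u\zeta}\,d\zeta,\\
  \bA(u,v)=\int_0^\infty\Ai(u+y)\Ai(v+y)\,dy .
\end{gathered}
\end{equation}
Write $\bA_x$ for the operator with this kernel on $L^2((x,\infty))$. It is
trace class, and $F_0(x)=\det(1-\bA_x)>0$ is the GUE Tracy--Widom
distribution function \cite{TW}. Given real $w_1,\dots,w_k$, take
$\rho>\max_j|w_j|$, put $Q_m(z)=\prod_{j=1}^m(w_j-z)$, and set
\begin{equation}\label{eq:st}
  s^{(m)}(u)=\frac1{2\pi i}\int_{\Gamma_+}\frac{e^{z^3/3-uz}}{Q_m(z)}\,dz,
  \qquad
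  t^{(m)}(v)=\frac1{2\pi i}\int_{\Gamma_-}e^{-\zeta^3/3+v\zeta}\,
  Q_{m-1}(\zeta)\,d\zeta .
\end{equation}
These are the functions of \cite{BBP}, whose integration variables are $iz$
and $-i\zeta$ respectively. The contours used there can be moved to
$\Gamma_\pm$ because the integrands decay in the sectors
$\pi/6<|\arg z|<\pi/2$ and $\pi/2<|\arg\zeta|<5\pi/6$.

\begin{definition}
For $k\ge0$ and real $x$, let
\begin{equation}\label{eq:Fk}
  F_k(x;w_1,\dots,w_k)=\det(1-\bA_x)\,
  \det\Bigl(\delta_{mn}-\bigl\langle(1-\bA_x)^{-1}s^{(m)},t^{(n)}
  \bigr\rangle\Bigr)_{1\le m,n\le k},
\end{equation}
where $\langle f,g\rangle=\int_x^\infty fg$, and let
$F_k(x)=F_k(x;0,\dots,0)$.
\end{definition}

By \eqref{eq:strip}, $s^{(m)}(u)=O(e^{\rho u})$ and
$t^{(m)}(v)=O(e^{-\sqrt2\rho v})$ at $+\infty$. Since $s^{(m)}$ need not be
square integrable, $(1-\bA_x)^{-1}s$ stands for
$s+(1-\bA_x)^{-1}\bA_xs$. This makes sense because $\Ai$ decays faster than
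any exponential.

\subsubsection{Finite GUE distributions}

\begin{definition}
For $k\ge1$, let
\begin{equation}\label{eq:Gk}
  G_k(x)=\frac1{Z_k}\int_{(-\infty,x]^k}\prod_{j<m}(\xi_j-\xi_m)^2
  \prod_{j=1}^ke^{-\xi_j^2/2}\,d\xi_j,
\end{equation}
with $Z_k$ chosen so that $G_k(+\infty)=1$.
\end{definition}

This is the distribution function of the largest eigenvalue of a
$k\times k$ Hermitian matrix $H$ with density proportional to
$e^{-\tr H^2/2}$, that is, of the GUE \cite[Chapter 2]{AGZ}.

\subsection{Main results}

The following is Theorem 1.1 of \cite{BBP}. Our proof does not need the
assumption $\gamma\ge1$ made there, nor a lower bound on the $\ell_j$.

\begin{theo}\label{thm:main}
Fix integers $0\le k\le r$ and a number $\delta>0$, and suppose that
$\ell_j=1$ for $j>r$. Let $M,N\to\infty$ with $\gamma$ in a compact subset
of $(0,\infty)$. The following limits hold uniformly for $x$ in a compact
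set.
\begin{itemize}
\item[(a)] If $\ell_1=\dots=\ell_k=1+\gamma^{-1}$, and
$\ell_j\le1+\gamma^{-1}-\delta$ for $k<j\le r$, then
\begin{equation}\label{eq:maina}
  \PP\Bigl(\bigl(\lambda_1-(1+\gamma^{-1})^2\bigr)
  \frac{\gamma M^{2/3}}{(1+\gamma)^{4/3}}\le x\Bigr)\to F_k(x).
\end{equation}
\item[(b)] If $k\ge1$,
$\ell_1=\dots=\ell_k\in[1+\gamma^{-1}+\delta,\ \delta^{-1}]$, and
$\ell_j\le\ell_1-\delta$ for $k<j\le r$, then
\begin{equation}\label{eq:mainb}
  \PP\Biggl(\Bigl(\lambda_1-\ell_1-\frac{\ell_1\gamma^{-2}}{\ell_1-1}\Bigr)
  \frac{\sqrt M}{\sqrt{\ell_1^2-\frac{\ell_1^2\gamma^{-2}}{(\ell_1-1)^2}}}
  \le x\Biggr)\to G_k(x).
\end{equation}
\end{itemize}
\end{theo}

\subsection{Around the transition point}

The interpolation theorem of \cite{BBP} comes with the same proof.

\begin{theo}\label{thm:window}
In Theorem \ref{thm:main} (a), replace the assumption on
$\ell_1,\dots,\ell_k$ by
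\begin{equation}\label{eq:window}
  \ell_j=1+\gamma^{-1}-\frac{(1+\gamma)^{2/3}w_j}{\gamma M^{1/3}},
  \qquad 1\le j\le k.
\end{equation}
Then the probability in \eqref{eq:maina} converges to
$F_k(x;w_1,\dots,w_k)$, uniformly for $(x,w_1,\dots,w_k)$ in a compact
subset of $\mathbb{R}^{k+1}$.
\end{theo}

\bigskip

Section \ref{sec:basic} derives the exact formula and proves one limit
statement, Proposition \ref{prop:limit}, which contains all of the
asymptotic analysis. Sections \ref{sec:a} and \ref{sec:b} choose its
parameters and identify its limit, first with $F_k$ and then with $G_k$.
Section \ref{sec:general} records what it gives for general $\Sigma$.

\begin{nrem}
As in \cite{BBP}, $\pi_j=\ell_j^{-1}$. Complex Gaussian variables are
circularly symmetric, and the variance of a centered one is the expectation
of its squared modulus. The symbol $V$ denotes the Vandermonde determinant.
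\end{nrem}

\section{Basic formulas}\label{sec:basic}

\subsection{A Fredholm determinant on two fixed contours}

Let $\Phi$ be a function with $\Phi\in L^1(\Gamma_+)$ and
$1/\Phi\in L^1(\Gamma_-)$. For $u,v\ge0$ set
\begin{equation}\label{eq:K}
  K_\Phi(u,v)=\frac1{(2\pi i)^2}\int_{\Gamma_+}dz\int_{\Gamma_-}d\zeta\,
  \frac{\Phi(z)}{\Phi(\zeta)}\,\frac{e^{-uz+v\zeta}}{z-\zeta},
\end{equation}
and let $D(\Phi)$ be its Fredholm determinant on $(0,\infty)$:
\begin{equation}\label{eq:D}
  D(\Phi)=1+\sum_{d\ge1}\frac{(-1)^d}{d!}\int_{(0,\infty)^d}
  \det\bigl(K_\Phi(u_j,u_m)\bigr)_{1\le j,m\le d}\,du .
\end{equation}
Multiplying $\Phi$ by a non-zero constant changes neither $K_\Phi$ nor
$D(\Phi)$.

\begin{lemma}\label{lem:cont}
The series \eqref{eq:D} converges absolutely. If $\Phi_n\to\Phi$ in
$L^1(\Gamma_+)$ and $1/\Phi_n\to1/\Phi$ in $L^1(\Gamma_-)$, then
$D(\Phi_n)\to D(\Phi)$.
\end{lemma}

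\begin{proof}
Put $\kappa=(\sqrt2-1)\rho$. By \eqref{eq:strip}, $|z-\zeta|\ge\kappa$ and
\begin{equation}\label{eq:Kbound}
  |K_\Phi(u,v)|\le Be^{\rho u-\sqrt2\rho v},\qquad
  B=\kappa^{-1}\|\Phi\|_{L^1(\Gamma_+)}\|1/\Phi\|_{L^1(\Gamma_-)} .
\end{equation}
Hadamard's inequality bounds the determinant in \eqref{eq:D} by
$d^{d/2}B^de^{-\kappa(u_1+\dots+u_d)}$, and
$\sum_d d^{d/2}(B/\kappa)^d/d!<\infty$. In the second assertion the
constants $B$ stay bounded and $K_{\Phi_n}\to K_\Phi$ pointwise, so
dominated convergence applies.
\end{proof}

\subsection{The largest eigenvalue; algebraic formula}

We use three classical integration formulas.
\begin{itemize}
\item Write an $N\times N$ complex matrix as $U\diag(\sqrt\lambda)\,U'$ with
$U,U'$ unitary. Lebesgue measure is the image of a constant times
$V(\lambda)^2\,d\lambda\,dU\,dU'$, where $\lambda\in(0,\infty)^N$ and
$dU,dU'$ are Haar measures \cite[Section 4.1]{AGZ}.
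\item The Harish-Chandra--Itzykson--Zuber formula \cite{HC,IZ}: for distinct
$a_j$ and distinct $\lambda_q$,
\[
  \int e^{\tr(\diag(a)\,U\diag(\lambda)\,U^*)}\,dU
  =c_N\,\frac{\det(e^{a_j\lambda_q})}{V(a)V(\lambda)} .
\]
\item Andr\'eief's identity \cite{Andreief}:
$\int_{I^N}\det(f_j(\lambda_q))\det(g_m(\lambda_q))\,d\lambda
=N!\,\det\bigl(\int_If_jg_m\bigr)$.
\end{itemize}

The next formula is due to Borodin and P\'ech\'e \cite{BP}, and for equal
$b_m$ it is in \cite{BBP}. We follow their route, on our contours. Allowing
both sets of parameters makes translation of $z$ a symmetry of the model,
and it removes any restriction on $M/N$.

\begin{prop}\label{prop:exact}
Let $a_1,\dots,a_N>-\rho$ and $b_1,\dots,b_M<-2\rho$. Let $X$ be an
$N\times M$ matrix of independent centered complex Gaussian entries, where
$X_{jm}$ has variance $1/(a_j-b_m)$. Then for $\xi>0$,
\begin{equation}\label{eq:exact}
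  \PP(\|X\|^2\le\xi)=D(\Phi),\qquad \Phi(z)=e^{-\xi z}R(z),\qquad
  R(z)=\frac{\prod_{m=1}^M(z-b_m)}{\prod_{j=1}^N(a_j-z)} .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $M=N$ and that the parameters are distinct. The density
of $X$ is proportional to
$\exp(-\tr\diag(a)XX^*+\tr\diag(b)X^*X)$. Integrating over $U$ and $U'$
shows that the eigenvalues of $XX^*$ have density proportional to
$\det(e^{-a_j\lambda_q})\det(e^{b_m\lambda_q})$. By Andr\'eief's identity,
\begin{equation}\label{eq:ratio}
  \PP(\|X\|^2\le\xi)=\frac{\det(C_0-C_\xi)}{\det C_0}
  =\det(1-C_0^{-1}C_\xi),\qquad
  (C_\xi)_{jm}=\int_\xi^\infty e^{-(a_j-b_m)u}\,du .
\end{equation}
To invert $C_0=(1/(a_j-b_m))$, expand in partial fractions:
\[
  R(z)=(-1)^N+\sum_j\frac{\alpha_j}{a_j-z},\qquad
  \frac1{R(\zeta)}=(-1)^N+\sum_m\frac{\beta_m}{\zeta-b_m} .
\]
The sum $\sum_j\alpha_j/\bigl((a_j-b_m)(a_j-b_{m'})\bigr)$ is the divided
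difference of $R$ at its zeros $b_m,b_{m'}$. It vanishes for $m\ne m'$, and
it equals $R'(b_m)=1/\beta_m$ for $m=m'$. Hence
$(C_0^{-1})_{mj}=\alpha_j\beta_m/(a_j-b_m)$.

As $\xi>0$, we may close $\Gamma_+$ to the right and $\Gamma_-$ to the left
in \eqref{eq:K}. The enclosed poles are the $a_j$ and the $b_m$, and so
\[
  K_\Phi(u,v)=\sum_{j,m}(C_0^{-1})_{mj}\,e^{-a_j(\xi+u)}\,e^{b_m(\xi+v)} .
\]
The Fredholm determinant of a finite-rank kernel $\sum_mf_m(u)g_m(v)$ is
$\det(\delta_{mm'}-\int f_mg_{m'})$. Here it is the right side of
\eqref{eq:ratio}.

The other cases are limits of this one. Write
$X_{jm}=g_{jm}/\sqrt{a_j-b_m}$ with fixed standard Gaussians $g_{jm}$, so
that $\|X\|$ depends continuously on the parameters. We have
$\PP(\|X\|^2=\xi)=0$, because $\det(\xi-XX^*)$ is a non-zero polynomial in
the real and imaginary parts of the entries. Together with Lemma
\ref{lem:cont}, this shows that both sides of \eqref{eq:exact} are
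continuous in the parameters, which may therefore coincide.

If $M\ne N$, make $X$ square by adding rows with parameter $a$, or columns
with parameter $-a$, and let $a\to+\infty$. The added entries tend to $0$.
Up to a constant, $\Phi$ is multiplied by a power of $(1-z/a)^{-1}$ or of
$1+z/a$. For $a\ge4\rho$ we have $|1-z/a|\ge\frac12$ on $\Gamma_+$ and
$|1+\zeta/a|\ge\frac12$ on $\Gamma_-$. Thus the extra factor on $\Gamma_+$,
and its reciprocal on $\Gamma_-$, tend to $1$ under a fixed polynomial
bound. Since $e^{-\xi z}$ and $e^{\xi\zeta}$ decay exponentially on these
contours, Lemma \ref{lem:cont} applies again.
\end{proof}

\subsection{Asymptotic analysis: one statement for all cases}

Let $X$ be an $N\times M$ matrix of independent centered complex Gaussian
entries, with variance $1/\pi_j$ in row $j$. The numbers $\pi_j>0$ are
arbitrary here. Fix $k\ge0$, with $k\le N$, and for
$0<p<\min_{j>k}\pi_j$ define
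\begin{equation}\label{eq:mu}
  \mu(p)=\frac Mp+\sum_{j>k}\frac1{\pi_j-p} .
\end{equation}
We allow $N=k$, in which case conditions on $j>k$ are void.

\begin{prop}\label{prop:limit}
Let $M$, $N$, the $\pi_j$, the base point $p$, a scale $\nu>0$ and a level
$T>0$ depend on an index $n$. Assume that, as $n\to\infty$,
\begin{itemize}
\item[(i)] $\nu p\to\infty$ and $\min_{j>k}\nu(\pi_j-p)\to\infty$;
\item[(ii)] $\nu(\pi_j-p)\to w_j\in\mathbb{R}$ for $1\le j\le k$;
\item[(iii)] the following quantities have finite limits:
\[
  x_n=\frac{T-\mu(p)}{\nu}\to x,\qquad
  \sigma_n=-\frac{\mu'(p)}{\nu^2}\to\sigma,\qquad
  \tau_n=\frac{\mu''(p)}{2\nu^3}\to\tau .
\]
\end{itemize}
If $\tau>0$ or $x>0$, then for any $\rho>\max_j|w_j|$,
\begin{equation}\label{eq:limit}
  \PP(\|X\|^2\le T)\to D(\Phi),\qquad
  \Phi(z)=\frac{e^{\tau z^3/3-\sigma z^2/2-xz}}{\prod_{j=1}^k(w_j-z)} .
\end{equation}
\end{prop}

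The proof rests on the following inequality for the Weierstrass factor
$E(z)=(1-z)e^z$.

\begin{lemma}\label{lem:E}
For $y\ge0$ and either choice of sign, both $|E(-(1\pm i)y)|$ and
$1/|E((1\pm i)y)|$ are at most $\exp\bigl(-\frac{y^3}{3(1+y)^2}\bigr)$.
\end{lemma}

\begin{proof}
For real $t$ let $h(t)=\log|E((1\pm i)t)|=t+\frac12\log(1-2t+2t^2)$. Then
$h(0)=0$, and for $|t|\le y$,
\[
  h'(t)=\frac{2t^2}{1-2t+2t^2}\ge\frac{t^2}{(1+y)^2} .
\]
Integrate over $[-y,0]$ and over $[0,y]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}

Put $a_j=\nu(\pi_j-p)$ and $b=-\nu p$. Row $j$ of $X/\sqrt\nu$ has variance
$1/(a_j-b)$. For large $n$, Proposition \ref{prop:exact} applies to this
matrix, with all $b_m$ equal to $b$ and with
\[
  \xi=\frac T\nu=x_n-\frac Mb+\sum_{j>k}\frac1{a_j} .
\]
Distribute $e^{-\xi z}$ among the factors of $R$ and drop a constant. This
gives $\PP(\|X\|^2\le T)=D(\Phi_n)$, where
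\begin{equation}\label{eq:Phin}
  \Phi_n(z)=\frac{e^{-x_nz}\,\Psi_n(z)}{\prod_{j\le k}(a_j-z)},\qquad
  \Psi_n(z)=\frac{E(z/b)^M}{\prod_{j>k}E(z/a_j)} .
\end{equation}
Let $\epsilon_n$ be the largest of the numbers $1/|b|$ and $1/a_j$, $j>k$.
Then $\epsilon_n\to0$ by (i). Differentiating \eqref{eq:mu} gives
\[
  \sigma_n=\frac M{b^2}-\sum_{j>k}\frac1{a_j^2},\qquad
  \tau_n=\frac M{|b|^3}+\sum_{j>k}\frac1{a_j^3}>0 .
\]

\emph{Convergence.} For $|z|\le\frac12$ we have
$\log E(z)=-z^2/2-z^3/3+O(|z|^4)$. Hence, for $|z|\le1/(2\epsilon_n)$,
\[
  \log\Psi_n(z)=-\sigma_n\frac{z^2}2+\tau_n\frac{z^3}3
  +O(\epsilon_n\tau_n|z|^4).
\]
So $\Phi_n\to\Phi$ and $1/\Phi_n\to1/\Phi$ uniformly on bounded parts of
$\Gamma_+$ and $\Gamma_-$.

\emph{Domination.} The rays of $\Gamma_+$ consist of points $z=(1\pm i)y$
with $y>0$, and those of $\Gamma_-$ of points $\zeta=-(1\pm i)y$. Since
$b<0<a_j$ for $j>k$, Lemma \ref{lem:E} applies to every factor of
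$\Psi_n(z)$ and to every factor of $1/\Psi_n(\zeta)$. Multiplying the
bounds,
\[
  |\Psi_n(z)|,\ \frac1{|\Psi_n(\zeta)|}\ \le\
  \exp\Bigl(-\frac{\tau_ny^3}{3(1+\epsilon_ny)^2}\Bigr).
\]
For large $n$, the points $a_1,\dots,a_k$ lie in a fixed compact subset of
$(-\rho,\rho)$. Therefore, on the rays,
\begin{equation}\label{eq:dom}
  |\Phi_n(z)|,\ \frac1{|\Phi_n(\zeta)|}\ \le\ C(1+y)^k
  \exp\Biggl(-y\Bigl[x_n+\frac{\tau_n}3
  \Bigl(\frac y{1+\epsilon_ny}\Bigr)^2\Bigr]\Biggr),
\end{equation}
with $C$ independent of $n$ and $y$. The expression in square brackets
increases with $y$, and at a fixed $y_0$ it tends to $x+\tau y_0^2/3$. As
$\tau>0$ or $x>0$, we can choose $y_0$ so that this limit is positive. There
is then an $\eta>0$ such that the right side of \eqref{eq:dom} is at most
$C(1+y)^ke^{-\eta y}$ for all $y\ge y_0$ and all large $n$.

By dominated convergence, $\Phi_n\to\Phi$ in $L^1(\Gamma_+)$ and
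$1/\Phi_n\to1/\Phi$ in $L^1(\Gamma_-)$. Lemma \ref{lem:cont} gives
\eqref{eq:limit}. \qed

\begin{remark}\label{rem:mu0}
For the spiked matrix in \eqref{eq:model}, which has $M'$ columns, the
function \eqref{eq:mu} is
\[
  \mu(p)=\mu_0(p)+\frac{M'-M}p-\frac r{1-p}+\sum_{k<j\le r}\frac1{\pi_j-p},
  \qquad \mu_0(p)=\frac Mp+\frac N{1-p} .
\]
Suppose that $\nu\to\infty$, and that $p$, $1-p$ and the numbers $\pi_j-p$
for $k<j\le r$ are bounded below by a positive constant. Then (i) holds.
Moreover $\mu-\mu_0$ and its first two derivatives are bounded at $p$, so
(iii) may be checked with $\mu_0$ in place of $\mu$.
\end{remark}

\section{Proofs of Theorem \ref{thm:main} (a) and Theorem \ref{thm:window}}
\label{sec:a}

Theorem \ref{thm:main} (a) is the case $w_1=\dots=w_k=0$ of Theorem
\ref{thm:window}. We first state the identity that names the limit.

\begin{lemma}\label{lem:Fk}
If $\rho>\max_j|w_j|$ and $\Phi(z)=e^{z^3/3-xz}/Q_k(z)$, then
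$D(\Phi)=F_k(x;w_1,\dots,w_k)$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:window}}

By Lemmas \ref{lem:cont} and \ref{lem:Fk}, $F_k$ is continuous in
$(x,w_1,\dots,w_k)$. To get uniformity it thus suffices to consider
sequences along which $x$ and the $w_j$ converge. Take
\[
  p=\frac\gamma{1+\gamma},\qquad
  \nu=\frac{(1+\gamma)^{4/3}}\gamma M^{1/3},\qquad T=\mu_0(p)+\nu x .
\]
Substituting $N=M/\gamma^2$ gives
\[
  \mu_0(p)=M(1+\gamma^{-1})^2,\qquad \mu_0'(p)=0,\qquad \mu_0''(p)=2\nu^3 .
\]
Hence the event in \eqref{eq:maina} is $M\lambda_1\le T$, and $T>0$ for
large $M$. For $k<j\le r$ the assumption $\ell_j\le p^{-1}-\delta$ gives
$\pi_j-p\ge\delta p^2$. Remark \ref{rem:mu0} therefore yields (i), and also
(iii) with $\sigma=0$ and $\tau=1$. For $j\le k$, \eqref{eq:window} reads
$\ell_j=p^{-1}-w_j/(\nu p^2)$, so that
\[
  \nu(\pi_j-p)=\frac{w_j}{1-w_j/(\nu p)}=w_j+o(1),
\]
which is (ii). Proposition \ref{prop:limit} and Lemma \ref{lem:Fk} finish
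the proof. \qed

\subsection{Proof of Lemma \ref{lem:Fk}}

This algebraic step is essentially the one in \cite{BBP}. Insert in
\eqref{eq:K} the telescoping identity
\[
  \frac1{z-\zeta}\,\frac{Q_k(\zeta)}{Q_k(z)}
  =\frac1{z-\zeta}+\sum_{m=1}^k\frac{Q_{m-1}(\zeta)}{Q_m(z)},
\]
and write the first term on the right as $\int_0^\infty e^{-y(z-\zeta)}dy$.
By \eqref{eq:Airy} and \eqref{eq:st}, for $u,v>x$,
\[
  K_\Phi(u-x,v-x)=\bA(u,v)+\sum_{m=1}^ks^{(m)}(u)\,t^{(m)}(v).
\]
Fix $\theta\in(\rho,\sqrt2\rho)$ and multiply this kernel by
$e^{-\theta(u-v)}$, which does not affect its Fredholm series. The functions
$\tilde s^{(m)}(u)=e^{-\theta u}s^{(m)}(u)$ and
$\tilde t^{(m)}(v)=e^{\theta v}t^{(m)}(v)$ are in $L^2((x,\infty))$. The
operator $\tilde\bA$ with kernel $e^{-\theta(u-v)}\bA(u,v)$ is trace class,
being the product of the Hilbert--Schmidt operators with kernels
$e^{-\theta(u+y)}\Ai(u+y)$ and $e^{\theta(y+v)}\Ai(y+v)$. The Fredholm
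series are thus operator determinants, and these are multiplicative
\cite[Chapter 3]{Simon}. Since $\det(1-\tilde\bA)=F_0(x)\ne0$, we can factor
out $1-\tilde\bA$:
\[
  D(\Phi)=F_0(x)\det\Bigl(\delta_{mn}-\bigl\langle
  (1-\tilde\bA)^{-1}\tilde s^{(m)},\tilde t^{(n)}\bigr\rangle
  \Bigr)_{1\le m,n\le k} .
\]
Finally, $f=s^{(m)}+(1-\bA_x)^{-1}\bA_xs^{(m)}$ solves
$(1-\bA_x)f=s^{(m)}$, and $e^{-\theta u}f$ is square integrable. So
$(1-\tilde\bA)^{-1}\tilde s^{(m)}=e^{-\theta u}f$, and the last display is
\eqref{eq:Fk}. \qed

\section{Proof of Theorem \ref{thm:main} (b)}\label{sec:b}

As $G_k$ is continuous, it suffices to consider sequences along which the
argument in \eqref{eq:mainb} converges to some $x$. We denote the argument
by $x+o(1)$. Fix $c>0$ with $x+c>0$, take $\rho>c$, and set
\begin{equation}\label{eq:PhiG}
  \Phi(z)=\frac{e^{-z^2/2-(x+c)z}}{(-c-z)^k} .
\end{equation}
We show that the probability in \eqref{eq:mainb} tends to $D(\Phi)$, and
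then that $D(\Phi)=G_k(x)$.

\subsection{The spiked model}

Define $\nu>0$, $T$ and $p$ by
\[
  \nu^2=-\mu_0'(\pi_1)
  =M\Bigl(\ell_1^2-\frac{\ell_1^2\gamma^{-2}}{(\ell_1-1)^2}\Bigr),\qquad
  T=\mu_0(\pi_1)+\nu\,(x+o(1)),\qquad p=\pi_1+\frac c\nu .
\]
Since $\gamma(\ell_1-1)\ge1+\gamma\delta$, the ratio $\nu^2/M$ is bounded
away from $0$ and $\infty$. Since
$\mu_0(\pi_1)=M\bigl(\ell_1+\ell_1\gamma^{-2}/(\ell_1-1)\bigr)$, the event
in \eqref{eq:mainb} is $M\lambda_1\le T$, and $T>0$ for large $M$. We have
$\pi_1\ge\delta$, $1-\pi_1\ge1/(1+\gamma)$, and
$\pi_j-\pi_1\ge\delta\pi_1^2$ for $k<j\le r$. So Remark \ref{rem:mu0}
applies at $p$ for large $M$.

Near $\pi_1$ we have $\mu_0''=O(M)=O(\nu^2)$. By Taylor's theorem,
\[
  \mu_0(p)=\mu_0(\pi_1)-c\nu+O(1),\qquad
  \mu_0'(p)=-\nu^2+O(\nu),\qquad \mu_0''(p)=O(\nu^2).
\]
The three limits in (iii) are therefore $x+c$, $\sigma=1$ and $\tau=0$, and
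(ii) holds with every $w_j$ equal to $-c$. Because $x+c>0$, Proposition
\ref{prop:limit} applies, and the probability in \eqref{eq:mainb} tends to
$D(\Phi)$.

\subsection{Samples of $k$ variables}

Now let $X$ be a $k\times M$ matrix of independent standard complex
Gaussians, so that $\pi_1=\dots=\pi_k=1$ and $\mu(p)=M/p$. Take
\[
  \nu=\sqrt M,\qquad T=M+x\sqrt M,\qquad p=1+\frac c{\sqrt M} .
\]
Again (i) holds, every $w_j$ equals $-c$, and the limits in (iii) are $x+c$,
$\sigma=1$ and $\tau=0$. Proposition \ref{prop:limit} gives
\[
  \PP\bigl(\|X\|^2\le M+x\sqrt M\bigr)\to D(\Phi)
\]
with the same $\Phi$ as in \eqref{eq:PhiG}.

On the other hand, $XX^*-MI$ is a sum of $M$ independent copies of $gg^*-I$,
where $g$ is a standard complex Gaussian vector in $\mathbb{C}^k$. The
diagonal entries of $gg^*-I$, and the real and imaginary parts of the entries
above the diagonal, are centered and uncorrelated. The former have variance
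$1$ and the latter have variance $\frac12$. By the central limit theorem,
$(XX^*-MI)/\sqrt M$ converges in law to the Hermitian matrix $H$ with density
proportional to $e^{-\tr H^2/2}$. The same probability therefore tends to
$G_k(x)$. Hence $D(\Phi)=G_k(x)$, and Theorem \ref{thm:main} (b) is proved.
\qed

\section{General covariance matrices}\label{sec:general}

Proposition \ref{prop:limit} does not require the remaining $\pi_j$ to be
equal, so it has the following consequence. We keep its notation, with
$N>k$. The function $\mu$ is strictly convex and tends to $+\infty$ at both
ends of its interval of definition, so $\mu'$ has exactly one zero.

\begin{cor}\label{cor:general}
Let $p$ be the zero of $\mu'$, and let $\nu=(\mu''(p)/2)^{1/3}$. Suppose that
$M\to\infty$, that $\min_{j>k}\nu(\pi_j-p)\to\infty$, and that
$\nu(\pi_j-p)\to w_j\in\mathbb{R}$ for $j\le k$. Then for every real $x$,
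\[
  \PP\bigl(\|X\|^2\le\mu(p)+\nu x\bigr)\to F_k(x;w_1,\dots,w_k).
\]
\end{cor}

\begin{proof}
We have $\sigma_n=0$, $\tau_n=1$ and $\nu p\ge M^{1/3}$. Also
$\mu(p)/\nu\ge\tau_n/\epsilon_n^2\to\infty$, so the level is eventually
positive. Apply Proposition \ref{prop:limit} and Lemma \ref{lem:Fk}.
\end{proof}

For $k=0$ the hypothesis holds whenever $\limsup\,p\max_j\ell_j<1$, because
$\nu(\pi_j-p)\ge M^{1/3}\bigl((p\ell_j)^{-1}-1\bigr)$. This recovers the
Tracy--Widom limit for the largest eigenvalue in \cite{EK,Onatski}, without
the further assumptions on $M/N$ and $\Sigma$ made there. We do not obtain
the rate of convergence proved in \cite{EK}.

\begin{remark}
The passage from Theorem \ref{thm:main} to convergence of $\lambda_1$ in
probability uses the fact that $F_k$ is a distribution function, which was
obtained in \cite{Baik} from a Painlev\'e formula. It can also be seen from
the above. Increasing $x$ translates both arguments of $K_\Phi$ in Lemma
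\ref{lem:Fk}, so \eqref{eq:Kbound} gives $F_k(x;w_1,\dots,w_k)\to1$ as
$x\to+\infty$. In the coupling $X_{jm}=\sqrt{\ell_j}\,g_{jm}$, the norm
$\|X\|$ is non-decreasing in each $\ell_j$. Comparing Theorem
\ref{thm:window} for $r=k$ with the null case gives
$F_k(x;w_1,\dots,w_k)\le F_0(x)$, which tends to $0$ as $x\to-\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni.
\emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{Andreief} C.~Andr\'eief. Note sur une relation entre les
int\'egrales d\'efinies des produits des fonctions.
\emph{M\'em. Soc. Sci. Phys. Nat. Bordeaux} (3) 2 (1886), 1--14.

\bibitem{BaiYao} Z.~Bai and J.~Yao. Central limit theorems for eigenvalues
in a spiked population model.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 447--474.

\bibitem{Baik} J.~Baik. Painlev\'e formulas of the limiting distributions
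for nonnull complex sample covariance matrices.
\emph{Duke Math. J.} 133 (2006), 205--235.

\bibitem{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e. Phase transition of
the largest eigenvalue for nonnull complex sample covariance matrices.
\emph{Ann. Probab.} 33 (2005), 1643--1697.

\bibitem{BCD} G.~Barraquand, I.~Corwin and E.~Dimitrov. Fluctuations of the
log-gamma polymer free energy with general parameters and slopes.
\emph{Probab. Theory Related Fields} 181 (2021), 113--195.

\bibitem{BV1} A.~Bloemendal and B.~Vir\'ag. Limits of spiked random
matrices I. \emph{Probab. Theory Related Fields} 156 (2013), 795--825.

\bibitem{BV2} A.~Bloemendal and B.~Vir\'ag. Limits of spiked random
matrices II. \emph{Ann. Probab.} 44 (2016), 2726--2769.

\bibitem{BP} A.~Borodin and S.~P\'ech\'e. Airy kernel with two sets of
parameters in directed percolation and random matrix theory.
\emph{J. Stat. Phys.} 132 (2008), 275--290.

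\bibitem{DF} P.~Desrosiers and P.~J. Forrester. Asymptotic correlations for
Gaussian and Wishart matrices with external source.
\emph{Int. Math. Res. Not.} (2006), Art. ID 27395.

\bibitem{EK} N.~El Karoui. Tracy--Widom limit for the largest eigenvalue of
a large class of complex sample covariance matrices.
\emph{Ann. Probab.} 35 (2007), 663--714.

\bibitem{HC} Harish-Chandra. Differential operators on a semisimple Lie
algebra. \emph{Amer. J. Math.} 79 (1957), 87--120.

\bibitem{IZ} C.~Itzykson and J.-B. Zuber. The planar approximation. II.
\emph{J. Math. Phys.} 21 (1980), 411--421.

\bibitem{Johansson} K.~Johansson. Shape fluctuations and random matrices.
\emph{Comm. Math. Phys.} 209 (2000), 437--476.

\bibitem{Johnstone} I.~M. Johnstone. On the distribution of the largest
eigenvalue in principal components analysis.
\emph{Ann. Statist.} 29 (2001), 295--327.

\bibitem{Onatski} A.~Onatski. The Tracy--Widom limit for the largest
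eigenvalues of singular complex Wishart matrices.
\emph{Ann. Appl. Probab.} 18 (2008), 470--490.

\bibitem{Paul} D.~Paul. Asymptotics of sample eigenstructure for a large
dimensional spiked covariance model.
\emph{Statist. Sinica} 17 (2007), 1617--1642.

\bibitem{Simon} B.~Simon. \emph{Trace Ideals and Their Applications},
second edition. American Mathematical Society, 2005.

\bibitem{TW} C.~A. Tracy and H.~Widom. Level-spacing distributions and the
Airy kernel. \emph{Comm. Math. Phys.} 159 (1994), 151--174.

\end{thebibliography}

\end{document}
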